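\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}^-}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Irreducible representations of spin quiver Hecke algebras]
{An elementary classification of the irreducible representations
of spin quiver Hecke algebras for $osp(1|2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
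\subjclass[2020]{Primary 17B37; Secondary 20C08}

\begin{abstract}
Christodoulopoulou and Lee proved that the irreducible representations of the
spin quiver Hecke algebras for $osp(1|2n)$ are the heads of the standard modules
attached to dominant words. We derive this theorem from the defining relations
and the basis theorem alone. One induction shows that highest weights are
dominant and that powers of cuspidal modules are irreducible. Quantum groups,
canonical bases, crystals and categorification are not used.
\end{abstract}

\maketitle

\section*{Introduction}

The quiver Hecke algebras of Khovanov and Lauda \cite{KL} and Rouquier
\cite{Rou} have a highest weight theory in which the weights are words. In
finite type this theory is due to Kleshchev and Ram \cite{KR}, who realized each
irreducible module as the head of a product of cuspidal modules, in the spirit
of Zelevinsky's classification by segments \cite{Z}. The list of cuspidal
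modules was finished by Hill, Melvin and Mondragon \cite{HMM}. McNamara
\cite{McN} extended the theory to all convex orders, and Kleshchev \cite{K14} to
affine types. A construction through crystals was found by Benkart, Kang, Oh and
Park \cite{BKOP}.

The spin versions of these algebras were defined by Kang, Kashiwara and
Tsuchioka \cite{KKT}. For $osp(1|2n)$, Christodoulopoulou and Lee
\cite[Proposition 4.4 and Theorem 4.5]{CL} showed that standard modules have
irreducible heads and that each irreducible module arises in this way exactly
once. Their proof relies on the categorification theorem \cite{HW,KKO}, the
injectivity of the character map, the PBW and dual canonical bases of Clark,
Hill and Wang \cite{CHW}, and a calculation of leading coefficients in quantum
shuffle products. Later, Kleshchev and Livesey \cite{KLi} developed cuspidal
systems for the quiver Hecke superalgebras of type $A^{(2)}_{2\ell}$, whose
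Dynkin diagram contains that of $osp(1|2\ell)$. As far as we know, all these
treatments obtain completeness by comparison with a quantum group or its
crystal.

In this paper we prove the theorem of Christodoulopoulou and Lee (Theorem
\ref{thm-main}) without leaving the algebra. The only result quoted in the proof
is the basis theorem. The main tool is a nilHecke fact: if a weight of a module
ends in $k$ equal letters, then the last polynomial generator has a Jordan block
of size at least $k$. Removing the last letter and using induction, we find that
a nonzero submodule of a power of a cuspidal module has the dimension of the
whole module. The same Jordan block prevents a highest weight from being
non-dominant. Completeness then follows from Frobenius reciprocity, and the
number of irreducible modules need not be known beforehand.

Several ingredients are borrowed, although we prove them again. The cuspidal
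modules are those of \cite{CL}. The two lemmas on words are variants of results
in \cite[Section 5]{KR}, and the use of the highest weight space to control the
head also comes from \cite{KR}. Lemma \ref{lem-jordan} is familiar from Kato
modules and nilHecke algebras \cite{Kbook,KL,EKL}, and measuring a restriction
by Jordan blocks is a standard device for branching rules \cite{GV,Kbook}. Our
analysis of modules with a single weight resembles that of homogeneous modules
in \cite{KRhom}, and a simultaneous induction on height also appears in
\cite{McN}. What we add is the induction in Proposition \ref{prop-key}, prepared
by Proposition \ref{prop-cusp}, which replaces both the canonical basis and the
categorification theorem. It depends on the ordering of the simple roots fixed
in \cite{CL}; we do not treat other convex orders.

Section \ref{words} contains the combinatorics of words. Section \ref{algebras}
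recalls the algebras and proves the lemma on Jordan blocks. Cuspidal modules are
studied in Section \ref{cuspidal}. Section \ref{standard} carries out the
induction and ends with the main theorem.

\section{Root data and dominant words}\label{words}

\subsection{Root data}
Let $I=\{1,\dots,n\}$, with parities $p(n)=1$ and $p(i)=0$ for $i<n$, and put
$c_i=1+p(i)$. The root lattice of $osp(1|2n)$ has a basis $\alpha_i$ ($i\in I$)
and a positive definite symmetric form with
\[
(\alpha_i,\alpha_i)=4/c_i,\qquad (\alpha_i,\alpha_{i+1})=-2,\qquad
(\alpha_i,\alpha_j)=0\ \text{ if } |i-j|>1.
\]
Set $Q^+=\sum_i\mathbb Z_{\ge0}\alpha_i$. A word $\bi=(i_1,\dots,i_d)$ in the
alphabet $I$ has length $\ell(\bi)=d$ and \emph{content}
$|\bi|=\alpha_{i_1}+\dots+\alpha_{i_d}$; we call $d$ the \emph{height} of
$|\bi|$. The set of words of content $\nu$ is written $\W_\nu$. The symmetric
group $S_d$, with simple transpositions $s_r$, permutes positions. Words are
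compared in the lexicographic order $\prec$ induced by $1<\dots<n$, a proper
prefix of a word being smaller than the word.

\subsection{Dominant words and Lyndon words}

\begin{Def}
A \emph{segment} is a word of the form
\[
(i,i+1,\dots,j)\quad(i\le j\le n)\qquad\text{or}\qquad
(i,i+1,\dots,n,n,n-1,\dots,j)\quad(i<j\le n).
\]
A word is \emph{dominant} if it is a concatenation $\ba_1\cdots\ba_t$ of
segments $\ba_1\succeq\dots\succeq\ba_t$, called its \emph{factors}. We write
$\W^+_\nu$ for the set of dominant words of content $\nu$.
\end{Def}

The first letter of a segment is strictly smaller than its other letters. Hence
the factors of a dominant word are unique: they begin at the letters that are
less than or equal to all earlier letters. Of two segments with the same first
letter, one is a prefix of the other. For a segment $\ba$, let $\eps(\ba)$ be the
number of equal letters at its end. Thus $\eps(\ba)=2$ if $\ba$ ends in $(n,n)$,
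and $\eps(\ba)=1$ otherwise.

\begin{Rmk}
By \cite[Theorem 4.8 and Proposition 6.5]{CHW}, the segments are the dominant
Lyndon words of \cite{CL}, and our dominant words and their factorizations are
the ones used there. This serves only to match the terminology and plays no part
in the proofs.
\end{Rmk}

\begin{Lem}\label{lem-min}
Let $\bb=\ba x$ be a segment with last letter $x$, and let $m\ge1$. Then
$\bh=\bb^{m-1}\ba$ is the smallest dominant word of its content.
\end{Lem}

\begin{proof}
Clearly $\bh$ is dominant. If $\ba$ is empty, there is no other word of this
content. Otherwise the first letter $i$ of $\bh$ is its smallest letter and
occurs $m$ times. Let $\bj\preceq\bh$ be dominant of the same content. It begins
with $i$, so it has $m$ factors, all beginning with $i$. The first has length at
most $\ell=\ell(\bb)$, since $\bj\preceq\bh$. The lengths of the factors
decrease weakly and add up to $m\ell-1$. So they are $\ell,\dots,\ell,\ell-1$,
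and $\bj=\bh$.
\end{proof}

\subsection{Maximal shuffles}
Given a division of $1,\dots,d$ into consecutive blocks, a \emph{shuffle} is a
permutation that is increasing on each block.

\begin{Lem}\label{lem-shuffle}
Let $w$ be a shuffle of the factors of a dominant word $\bi=\ba_1\cdots\ba_t$.
Then $w\bi\preceq\bi$, with equality only if $w$ permutes equal factors as whole
blocks.
\end{Lem}

\begin{proof}
Suppose that $w\bi\succeq\bi$. Every factor begins with a letter $\le i_1$. So
the first letter of $w\bi$ is $i_1$, and it comes from a factor $\ba_k$ that is
a prefix of $\ba_1$. Assume that the first $r$ letters of $w\bi$ come from
$\ba_k$, where $1\le r<\ell(\ba_1)$. They agree with those of $\bi$, so the next
letter is at least $i_{r+1}>i_1$. It cannot begin a factor, so it too comes from
$\ba_k$. Hence $\ba_k=\ba_1$, and $w$ moves this block intact to the front.
Delete it and use induction on $t$.
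\end{proof}

\section{Spin quiver Hecke algebras}\label{algebras}

\subsection{Generators and relations}
Fix a field $\K$ of characteristic different from $2$, and signs
$\sigma_{ij}=-\sigma_{ji}$ for $|i-j|=1$, which record the orientation of the
quiver. As in \cite[Section 2.3]{HW}, put
\[
Q_{ij}(u,v)=\begin{cases}
0&\text{if } i=j,\\
\sigma_{ij}(u^{c_i}-v^{c_j})&\text{if } |i-j|=1,\\
1&\text{if } |i-j|>1.
\end{cases}
\]
(The formula for $Q_{ij}$ displayed in \cite{CL} is to be read for adjacent $i$
and $j$.) For $\nu\in Q^+$ of height $d$, the algebra $\HH(\nu)$ has generators
$e(\bi)$ ($\bi\in\W_\nu$), $y_1,\dots,y_d$ and $\tau_1,\dots,\tau_{d-1}$. The
$e(\bi)$ are orthogonal idempotents with sum $1$, they commute with the $y_r$,
and $\tau_re(\bi)=e(s_r\bi)\tau_r$. The remaining relations are the following,
where $p_r=p(i_r)$ and each side is multiplied on the right by $e(\bi)$:
\begin{equation}\label{rel-far}
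\begin{aligned}
y_ry_t&=(-1)^{p_rp_t}\,y_ty_r &&(t\ne r),\\
\tau_ry_t&=(-1)^{p_rp_{r+1}p_t}\,y_t\tau_r &&(t\ne r,r+1),\\
\tau_r\tau_t&=(-1)^{p_rp_{r+1}p_tp_{t+1}}\,\tau_t\tau_r &&(|r-t|>1);
\end{aligned}
\end{equation}
\begin{equation}\label{rel-dot}
\tau_ry_{r+1}-(-1)^{p_rp_{r+1}}y_r\tau_r
=y_{r+1}\tau_r-(-1)^{p_rp_{r+1}}\tau_ry_r=\delta_{i_r,i_{r+1}};
\end{equation}
\begin{equation}\label{rel-square}
\tau_r^2=Q_{i_r,i_{r+1}}(y_r,y_{r+1});
\end{equation}
\begin{multline}\label{rel-braid}
\tau_r\tau_{r+1}\tau_r-\tau_{r+1}\tau_r\tau_{r+1}\\
=\begin{cases}
\sigma_{i_r,i_{r+1}}&\text{if } i_r=i_{r+2}\ne n\text{ and }|i_r-i_{r+1}|=1,\\
\sigma_{n,n-1}(y_{r+2}-y_r)&\text{if } (i_r,i_{r+1},i_{r+2})=(n,n-1,n),\\
0&\text{otherwise.}
\end{cases}
\end{multline}
The algebra is $(\mathbb Z\times\mathbb Z/2\mathbb Z)$-graded. The elements
$e(\bi)$, $y_re(\bi)$, $\tau_re(\bi)$ have degrees $0$,
$(\alpha_{i_r},\alpha_{i_r})$, $-(\alpha_{i_r},\alpha_{i_{r+1}})$ and parities
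$0$, $p_r$, $p_rp_{r+1}$, respectively.

For each $w\in S_d$, choose any reduced expression $s_{r_1}\cdots s_{r_l}$ and
put $\tau_w=\tau_{r_1}\cdots\tau_{r_l}$.

\begin{Thm}[{\cite[Corollary 3.15]{KKT}}]\label{thm-basis}
The elements $\tau_wy_1^{k_1}\cdots y_d^{k_d}e(\bi)$, where $w\in S_d$,
$k_r\ge0$ and $\bi\in\W_\nu$, form a basis of $\HH(\nu)$.
\end{Thm}

The side on which the $y_r$ are written is immaterial, since there is an
anti-automorphism fixing all the generators.

\subsection{Modules and weights}
Modules and submodules are $(\mathbb Z\times\mathbb Z/2\mathbb Z)$-graded. A
\emph{homomorphism} is a linear map that commutes with the action and is
homogeneous of some degree and some parity. In particular, a \emph{copy} of a
module may be shifted in both gradings.

By Theorem \ref{thm-basis}, the homogeneous components of $\HH(\nu)$ are finite
dimensional and vanish below some degree $-N$. In an irreducible module any two
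nonzero homogeneous vectors generate each other, so their degrees differ by at
most $N$. Irreducible modules are therefore finite dimensional, and from now on
\emph{all modules are finite dimensional}.

\begin{Def}
A word $\bi$ is a \emph{weight} of $M$ if $e(\bi)M\ne0$. The largest weight of a
nonzero module is its \emph{highest weight}. A \emph{primitive vector} of weight
$\bi$ is a nonzero homogeneous vector in $e(\bi)M$ that is killed by every
$y_r$.
\end{Def}

The $y_r$ raise degrees. Hence they act nilpotently, and every nonzero weight
space contains a primitive vector, namely any homogeneous vector of top degree.

\subsection{Induction and restriction}
Concatenation of words makes the tensor product of superalgebras
$P=\HH(\nu_1)\otimes\dots\otimes\HH(\nu_t)$ a non-unital subalgebra of
$\HH(\nu)$, where $\nu=\sum\nu_k$. For $\HH(\nu_k)$-modules $M_k$, put
\[
M_1\circ\dots\circ M_t=\HH(\nu)1_P\otimes_P(M_1\boxtimes\dots\boxtimes M_t).
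\]
This product is associative, and Theorem \ref{thm-basis} gives
\begin{equation}\label{eq-ind}
M_1\circ\dots\circ M_t
=\bigoplus_{\text{shuffles }w}\tau_w\otimes(M_1\boxtimes\dots\boxtimes M_t).
\end{equation}
In particular, its weights are exactly the shuffles of weights of the $M_k$.

For a module $M$ and words $\bu,\bu'$, possibly empty, put
\[
M[\bu,\bu']=\bigoplus_{\bj}e(\bu\,\bj\,\bu')M .
\]
The generators in the positions of $\bj$ make this a module over a smaller spin
quiver Hecke algebra. If $\bu\bj\bu'$ is the highest weight of $M$, then $\bj$
is the highest weight of $M[\bu,\bu']$. Suppose that $r$ is one of the positions
of $\bu$ or $\bu'$. By \eqref{rel-far}, the kernel and the image of any power of
$y_r$ on $M[\bu,\bu']$ are submodules. As $y_r$ is nilpotent, its kernel has the
same weights as $M[\bu,\bu']$.

\subsection{Jordan blocks}

\begin{Lem}\label{lem-jordan}
Let $\bi$ be a weight of $M$ with $i_r=i_{r+1}=\dots=i_{r+k}$. Then neither
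$y_{r+k}^k$ nor $y_r^k$ vanishes on $e(\bi)M$.
\end{Lem}

\begin{proof}
Take a primitive vector $u_0$ of weight $\bi$ and put
$u_t=\tau_{r+t-1}u_{t-1}$ for $1\le t\le k$. We show by induction that
$y_{r+t}^tu_t=\pm u_0$. Write $y=y_{r+t-1}$, $z=y_{r+t}$, $\tau=\tau_{r+t-1}$
and $u=u_{t-1}$, so that $y^{t-1}u=\pm u_0$ and $y^tu=0$. For all $j\ge0$ we
have $zy^ju=0$ by \eqref{rel-far}, and $z\tau y^ju=\pm\tau y^{j+1}u+y^ju$ by
\eqref{rel-dot}. Therefore
\[
z^t\tau u=\pm\tau y^tu\pm y^{t-1}u=\pm u_0 .
\]
Starting from the right-hand end and using the other identity in
\eqref{rel-dot}, we get in the same way
$y_r^k\tau_r\cdots\tau_{r+k-1}u_0=\pm u_0$.
\end{proof}

\section{Cuspidal representations}\label{cuspidal}

We first recall from \cite[Proposition 3.2]{CL} the \emph{cuspidal module}
$L_\ba$ attached to a segment $\ba$. Its only weight is $\ba$. If $\ba$ does not
contain $(n,n)$, then $L_\ba$ is spanned by an even vector $v_\ba$ of degree
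$0$, killed by all $y_r$ and $\tau_r$. If $a_f=a_{f+1}=n$, then $L_\ba$ has a
basis consisting of an odd vector $v_\ba$ of degree $1$ and an even vector $v'$
of degree $-1$, with
\[
\tau_fv_\ba=v',\qquad y_fv'=y_{f+1}v'=v_\ba;
\]
in all other cases the $y_r$ and $\tau_r$ send basis vectors to zero.

To check the relations, observe that any product of two $y$'s or of two $\tau$'s
acts as zero, as does each $y_r^{c_{a_r}}$, and that $\tau_fy+y\tau_f=1$ for
$y=y_f,y_{f+1}$. Since $|a_r-a_{r+1}|\le1$ and $a_r\ne a_{r+2}$ for all $r$,
relations \eqref{rel-far}--\eqref{rel-braid} follow. In both cases $v_\ba$ is a
primitive vector that generates $L_\ba$.

The next proposition shows how the relations single out the segments.

\begin{Prop}\label{prop-cusp}
Let $M$ have highest weight $\bb=(b_1,\dots,b_d)$, where $b_1<b_r$ for all
$r>1$.
\begin{enumerate}
\item The word $\bb$ is a segment, and it is the only weight of $M$.
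\item If $d\ge2$ and $\bb=\ba x$ with $x\in I$, then $y_{d-1}^{\eps(\ba)}$
vanishes on $\ker y_d$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) We use induction on $d$, the case $d=1$ being clear. Every weight of $M$
begins with $b_1$. So, whenever $z$ is the last letter of a weight, the
induction hypothesis applies to $M[\emptyset,z]$. The only weight of that module
is then the segment $\ba$ of length $d-1$ beginning with $b_1$. Since $\ba$ does
not depend on $z$ and the content is fixed, $M$ has the single weight
$\bb=\ba x$.

If $b_r\ne b_{r+1}$, it follows that $\tau_rM=0$, and \eqref{rel-square} gives
\begin{equation}\label{eq-tied}
|b_r-b_{r+1}|=1\qquad\text{and}\qquad
y_r^{c_{b_r}}=y_{r+1}^{c_{b_{r+1}}}\ \text{ on } M.
\end{equation}
Thus $x>b_1$ differs from the last letter of $\ba$ by at most $1$. If $\bb$ is
not a segment, then $x$ either repeats that letter where a segment cannot, or
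reverses the last step of $\ba$. So $\bb$ has one of three endings, and we rule
out each.
\begin{itemize}
\item \emph{A letter $j\ne x$, in position $r$ say, followed by $c_x+1$ letters
$x$.} The kernel of $y_r$ is a nonzero module for the last $c_x+1$ positions, and
$y_{r+1}^{c_x}$ vanishes on it by \eqref{eq-tied}. This contradicts Lemma
\ref{lem-jordan}.
\item \emph{$(x,x\pm1,x)$ with $x\ne n$.} Then \eqref{rel-braid} reads $0=\pm1$
on $M$.
\item \emph{$(n,n,n-1,n)$.} Then \eqref{rel-braid} gives $y_{d-2}=y_d$ on $M$. So
$y_{d-2}$ vanishes on $\ker y_d$, a nonzero module for the first $d-1$ positions.
As $b_{d-3}=b_{d-2}$, this contradicts Lemma \ref{lem-jordan}.
\end{itemize}

(2) If $b_{d-1}\ne b_d$, then $\eps(\ba)=c_{b_{d-1}}$ because $\bb$ is a
segment, and \eqref{eq-tied} gives the claim. Otherwise $\bb$ ends in
$(n-1,n,n)$ and $\eps(\ba)=1$. Write $y=y_{d-1}$ and $\tau=\tau_{d-1}$. By
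\eqref{eq-tied} we have $y^2=y_{d-2}$, which commutes with $\tau$. By
\eqref{rel-dot}, every $v\in\ker y_d$ satisfies $v=y\tau v$, and hence
$yv=\tau y^2v$. Since $yv$ also lies in $\ker y_d$, we obtain
$yv=y\tau(yv)=y\tau^2y^2v=0$.
\end{proof}

\section{Standard representations}\label{standard}

For a dominant word $\bi$ with factors $\ba_1,\dots,\ba_t$, the \emph{standard
module} and its generator are
\[
\Delta(\bi)=L_{\ba_1}\circ\dots\circ L_{\ba_t},\qquad
v_\bi=1\otimes(v_{\ba_1}\otimes\dots\otimes v_{\ba_t}).
\]
For the empty word we put $\Delta(\emptyset)=L_\emptyset=\K$. The standard module
of \cite{CL} differs from this one by a shift of degree and parity, which
affects none of the statements below. Collecting equal factors, we also write
$\bi=\bb_1^{m_1}\cdots\bb_g^{m_g}$ with $\bb_1\succ\dots\succ\bb_g$, and we set
$V_k=e(\bb_k^{m_k})\Delta(\bb_k^{m_k})$.

\begin{Lem}\label{lem-top}
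The module $\Delta(\bi)$ has highest weight $\bi$, and
$e(\bi)\Delta(\bi)=1\otimes(V_1\boxtimes\dots\boxtimes V_g)$. The component of
top degree in this weight space is $\K v_\bi$.
\end{Lem}

\begin{proof}
The first sentence follows from \eqref{eq-ind} and Lemma \ref{lem-shuffle}. If
$w$ permutes equal factors as blocks, each pair of blocks $\ba,\ba$ that it
interchanges contributes $-(|\ba|,|\ba|)<0$ to the degree of $\tau_we(\bi)$.
Since $v_\ba$ spans the top degree of $L_\ba$, the second sentence follows.
\end{proof}

\begin{Lem}\label{lem-univ}
Suppose that the highest weight $\bi$ of $M$ is dominant, and let $v\in M$ be a
primitive vector of weight $\bi$. Then there is a homomorphism
$\Delta(\bi)\to M$ sending $v_\bi$ to $v$.
\end{Lem}

\begin{proof}
Let $P=\HH(|\ba_1|)\otimes\dots\otimes\HH(|\ba_t|)$ and
$X=L_{\ba_1}\boxtimes\dots\boxtimes L_{\ba_t}=Pv_\bi$. For each $k$, Proposition
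\ref{prop-cusp}(1) shows that
$M[\ba_1\cdots\ba_{k-1},\,\ba_{k+1}\cdots\ba_t]=e(\bi)M$. So $e(\bi)M$ is stable
under $P$, and both $v$ and $v_\bi$ are killed by the left ideal
\[
J=\sum_rPy_r+\sum_{\bj\ne\bi}Pe(\bj)P .
\]
By Theorem \ref{thm-basis}, the quotient $P/J$ is spanned by the elements
$\tau_we(\bi)$ in which $w$ is a product of simple transpositions that act
inside the factors and fix $\bi$. There is one such transposition for each
factor containing $(n,n)$, and they commute. Hence $\dim P/J\le\dim X$, and the
surjection $P/J\to X$ is an isomorphism. We get a $P$-homomorphism
$X\to e(\bi)M$ with $v_\bi\mapsto v$, which extends to $\Delta(\bi)$ by Frobenius
reciprocity.
\end{proof}

\begin{Lem}\label{lem-head}
If every $\Delta(\bb_k^{m_k})$ is irreducible, then $\bi$ is not a weight of any
proper submodule of $\Delta(\bi)$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem-univ}, a primitive vector $v\in V_k$ is the image of the
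generator under an endomorphism of $\Delta(\bb_k^{m_k})$. This endomorphism is
bijective by irreducibility, so it has degree $0$. By Lemma \ref{lem-top}, $v$ is
a multiple of the generator. Thus the common kernel of the $y_r$ on $V_k$ is the
line through the generator. On $V_1\boxtimes\dots\boxtimes V_g$ each $y_r$ acts,
up to signs, on a single tensor factor. So the common kernel there is the tensor
product of these lines, namely $\K v_\bi$. A submodule with weight $\bi$ contains
a primitive vector of that weight, and hence contains $v_\bi$.
\end{proof}

We come to the central step.

\begin{Prop}\label{prop-key}
The following statements hold for every $d$.
\begin{enumerate}
\item[$(\mathrm A_d)$] Let $\bb$ be a segment and $m\ge1$, with $m\ell(\bb)=d$.
Then $\Delta(\bb^m)$ is irreducible, and $y_d^{m\eps(\bb)-1}$ does not vanish on
its highest weight space.
\item[$(\mathrm B_d)$] If $\nu$ has height $d$, then the highest weight of every
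nonzero $\HH(\nu)$-module is dominant.
\end{enumerate}
\end{Prop}

\begin{proof}
Both statements are clear for $d\le1$. Let $d\ge2$, and assume both in all
smaller heights.

\smallskip
\emph{Proof of $(\mathrm A_d)$.} Write $\bb=\ba x$ with $x\in I$, and put
\[
D=\Delta(\bb^m),\qquad \bh=\bb^{m-1}\ba,\qquad k=m\eps(\bb).
\]
By $(\mathrm B_{d-1})$ and Lemma \ref{lem-min}, a nonzero $\HH(|\bh|)$-module
whose weights are all $\preceq\bh$ has highest weight $\bh$. This applies to
every nonzero submodule of $\Delta(\bh)$. The hypothesis of Lemma \ref{lem-head}
holds for $\bh$ by induction, so $\Delta(\bh)$ is irreducible. Lemma
\ref{lem-univ} now yields:
\begin{itemize}
\item[$(*)$] every nonzero $\HH(|\bh|)$-module whose weights are all
$\preceq\bh$ contains a copy of $\Delta(\bh)$.
\end{itemize}
All weights of $D$ end in $x$ and are $\preceq\bh x$. So $D=D[\emptyset,x]$ is an
$\HH(|\bh|)$-module, and $(*)$ applies to each of its nonzero subquotients.

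Let $M$ be a nonzero $\HH(m|\bb|)$-submodule of $D$. Some shuffle of the factors
of $\bh$ ends in $k-1$ letters $x$. By $(*)$, therefore, $M$ has a weight ending
in $k$ letters $x$, and Lemma \ref{lem-jordan} gives $y_d^{k-1}M\ne0$. As $y_d$
is nilpotent, the chain of $\HH(|\bh|)$-modules
\[
M\supset y_dM\supset\dots\supset y_d^{k-1}M\supset y_d^kM
\]
is strictly decreasing. Applying $(*)$ to its $k$ quotients, we get
$\dim M\ge k\dim\Delta(\bh)$. On the other hand, with $\ell=\ell(\bb)$, formula
\eqref{eq-ind} gives
\[
\frac{\dim D}{\dim\Delta(\bh)}
=\frac{(m\ell)!}{(\ell!)^m}\cdot\frac{(\ell!)^{m-1}(\ell-1)!}{(m\ell-1)!}
\cdot\frac{\dim L_\bb}{\dim L_\ba}=m\eps(\bb)=k.
\]
Hence $M=D$, and $D$ is irreducible. Finally, $(*)$ shows that $\bh$ is a weight
of the nonzero $\HH(|\bh|)$-module $y_d^{k-1}D$. This means that
$y_d^{k-1}e(\bb^m)D\ne0$.

\smallskip
\emph{Proof of $(\mathrm B_d)$.} Suppose that the highest weight $\bj x$ of some
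module $M$ is not dominant, where $x\in I$. The word $\bj$ is the highest weight
of $M[\emptyset,x]$, so it is dominant by $(\mathrm B_{d-1})$. Let $\ba$ be its
last factor, and put $\ell=\ell(\ba)$. The letter $x$ is larger than the first
letter of $\ba$, for otherwise $(x)$ could be appended as a new factor.
Proposition \ref{prop-cusp}(1), applied to the last $\ell+1$ positions, shows
that $\ba x$ is a segment. Since $\bj x$ is not dominant, $\ba$ must be preceded
in $\bj$ by a factor $\ba'$ with $\ba\preceq\ba'\prec\ba x$. This forces
$\ba'=\ba$. Restricting to the last $2\ell+1$ positions, we obtain a module $N$
with highest weight $\ba\ba x$.

Let $K$ be the kernel of $y_{2\ell+1}$ on $N[\emptyset,x]$. It is an
$\HH(2|\ba|)$-module with highest weight $\ba^2$, and $2\ell<d$. By Lemma
\ref{lem-univ} and $(\mathrm A_{2\ell})$, it contains a copy of $\Delta(\ba^2)$,
and
\[
y_{2\ell}^{\,2\eps(\ba)-1}\,e(\ba^2)K\ne0 .
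\]
But $e(\ba^2)K$ lies in the kernel of $y_{2\ell+1}$ on $N[\ba,\emptyset]$, a
module with highest weight $\ba x$. So Proposition \ref{prop-cusp}(2) gives
$y_{2\ell}^{\,\eps(\ba)}e(\ba^2)K=0$. As $\eps(\ba)\le2\eps(\ba)-1$, this is a
contradiction.
\end{proof}

In \cite{CL} highest weights are read off from the signed character
\[
\mathrm{ch}^-_qM=\sum_{\bi}\sum_{k\in\mathbb Z}
\bigl(\dim (e(\bi)M)_{k,\bar0}-\dim (e(\bi)M)_{k,\bar1}\bigr)\,q^k\,\bi ,
\]
in which cancellation is possible. We therefore include this form of the
statement in the main theorem.

\begin{Thm}\label{thm-main}
Let $\alpha\in Q^+$.
\begin{enumerate}
\item For $\bi\in\W^+_\alpha$, the head $L(\bi)$ of $\Delta(\bi)$ is
irreducible. Its highest weight is $\bi$, which is also the largest word in
$\mathrm{ch}^-_qL(\bi)$.
\item Every irreducible graded $\HH(\alpha)$-module is isomorphic, up to a shift
of degree and parity, to $L(\bi)$ for exactly one $\bi\in\W^+_\alpha$.
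\end{enumerate}
\end{Thm}

\begin{proof}
(1) By Proposition \ref{prop-key} and Lemma \ref{lem-head}, the idempotent
$e(\bi)$ kills every proper submodule of $\Delta(\bi)$, and hence kills their
sum. This sum is thus the unique maximal submodule. The quotient $L(\bi)$ is
irreducible, and $e(\bi)\Delta(\bi)$ maps isomorphically onto $e(\bi)L(\bi)$. By
Lemma \ref{lem-top}, the highest weight of $L(\bi)$ is $\bi$, and the top degree
of that weight space is one dimensional. So the coefficient of $\bi$ in
$\mathrm{ch}^-_qL(\bi)$ is nonzero.

(2) Let $L$ be irreducible. Its highest weight $\bi$ is dominant by Proposition
\ref{prop-key}. Lemma \ref{lem-univ} provides a nonzero homomorphism
$\Delta(\bi)\to L$, so $L$ is a copy of $L(\bi)$. The word $\bi$ is unique
because it is the highest weight of $L$.
\end{proof}

\begin{Rmk}
The parity shift is implicit in \cite[Theorem 4.5]{CL}, where odd isomorphisms
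must be allowed. Indeed, the line $\K v_\bi$ shows that no even isomorphism
relates $L(\bi)$ to its parity shift.
\end{Rmk}

\end{document}
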